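# A short proof of the free energy formula for 2-spin spherical vector spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xiang and Zhang proved a log-determinant formula for the free energy of 2-spin spherical vector spin glasses, assuming no convexity and only a finite fourth moment. We give a short proof of the full theorem. The upper bound comes from an induction that adds one site at a time. The lower bound comes from Jensen's inequality for a centered Gaussian trial measure. The proof uses no strong convergence theorem, matrix universality theorem, ground-state formula or semidefinite duality.

## 1. Introduction

### The theorem

Fix $d\ge1$ and $\beta>0$. Let $(g_{ij})_{i,j\ge1}$ be i.i.d. real $d\times d$ matrices with
$$\mathbb E g_{11}=0,\qquad \mathbb E\, g_{11}^{ab}g_{11}^{ce}=\Delta_{ab,ce},\qquad \mathbb E|g_{11}|^4<\infty .$$
Here $|\cdot|$ is the Euclidean (Frobenius) norm, and $\|\cdot\|$ will be the operator norm. The entries within one $g_{ij}$ may be dependent. Let $\mu_N$ be the uniform probability measure on the sphere of radius $\sqrt N$ in $\mathbb R^N$, and put
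$$H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^N\sum_{a,b=1}^d g_{ij}^{ab}\sigma_i^a\sigma_j^b,\qquad F_N=\frac1N\log\int e^{\beta H_N}\,d\mu_N^{\otimes d}.$$

Choose real matrices $A_1,\dots,A_m$ with $\Delta_{ab,ce}=\sum_r(A_r)_{ab}(A_r)_{ce}$. Let $c_r=(s_{r,1}+\mathrm i s_{r,2})/\sqrt2$, where the $s_{r,k}$ are free standard semicircular elements of a unital $C^*$-algebra $\mathcal A$ with a faithful tracial state $\tau$. Set
$$X=\beta\sum_{r=1}^m\big(A_r\otimes c_r+A_r^{\mathsf T}\otimes c_r^*\big)\in M_d(\mathcal A).$$
Let $T_\infty:M_d(\mathcal A)\to M_d(\mathbb C)$ apply $\tau$ to each entry. Then $\operatorname{tr}=\operatorname{Tr}\circ T_\infty$ is a faithful trace.

We identify scalars with multiples of the identity. We identify a $d\times d$ matrix $D$ with $D\otimes1$, and also with the block matrix $\operatorname{diag}(D,\dots,D)$ of any size. The notation $Y\succ0$ means that $Y$ is positive and invertible. With $D_\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, define
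$$\Lambda=\{\lambda\in\mathbb R^d:D_\lambda-X\succ0\},\qquad \phi(\lambda)=\frac12\sum_a(\lambda_a-1)-\frac12\operatorname{tr}\log(D_\lambda-X).$$

**Theorem** (Chen–Xiang–Zhang [10, Theorem 1.1]). *Almost surely, $F_N\to\inf_\Lambda\phi$. If $g_{11}$ is Gaussian, the convergence also holds in $L^p$ for every $1\le p<\infty$.*

In the notation of [10], $X=2\beta\mathsf M$ and $\operatorname{tr}=d\,\tau_d$.

### Previous work

The case $d=1$ goes back to Kosterlitz, Thouless and Jones [13]; see [2, 4] for proofs. Baik and Lee treated the bipartite model [3]. For Gaussian couplings, Chen [9] obtained a different formula for general mixed interactions by Hamilton–Jacobi methods.

The only proof of the full theorem that we know is the one in [10]. It has two parts.

1. The first proves strong convergence, that is, convergence of spectra and traces, for a family of block random matrices. It quotes strong convergence of real Ginibre matrices, and transfers it to other couplings using the universality and concentration inequalities of Brailovskaya and van Handel [6].
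2. The second proves a variational formula for the ground state. With semidefinite duality, this gives a rank-one extraction lemma. That lemma supplies the mean of a Gaussian trial measure, replacing the mass lost when its covariance is capped.

### What is new

We replace both parts by direct arguments.

**A one-sided edge bound by induction.** Apart from the classical Wigner law for block matrices, only an upper bound on a largest eigenvalue is needed. Proposition 3 proves it from Schur's formula and a martingale estimate.

The bound itself is known. It is the one given by Lehner's formula [14] and strong convergence [10, 12]. Collins and Yamagishi [11] have a Gaussian comparison proof for GUE matrices with positive semidefinite coefficients, which does not cover this model.

Our proof adapts the barrier method of Batson, Spielman and Srivastava [5], as randomized by Srivastava and Vershynin [17]. It uses a version of the "regularity shifts" of Chafaï and Tikhomirov [8]. Those papers add rank-one terms and use a scalar potential. We add block rows and columns, and our barrier and potential are $d\times d$ matrices.

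**Capping before optimizing.** The Gaussian trial measure and the capped covariance are taken from [10]. We choose the multiplier $\lambda$ after capping, by minimizing a functional in which the logarithm is continued along a tangent line. (An exponential smoothing plays a similar role for the ground state in [10, Lemma 2.1].) No mass is then lost, so the trial measure needs no mean. The ground-state formula, the duality and the rank-one extraction all become unnecessary.

### Quoted results

Besides textbook analysis and linear algebra, we use three classical facts.

**(A)** (Bai–Yin [1].) If $(y_{ij})_{i,j\ge1}$ are i.i.d. centered real variables with finite fourth moment, then almost surely
$$\limsup_N N^{-1/2}\|(y_{ij})_{i,j\le N}\|\le2(\mathbb Ey_{11}^2)^{1/2}.$$
As in [10], this serves to truncate the couplings. Any constant in place of $2$ would do.

**(B)** (Burkholder [7], applied entrywise, followed by Minkowski's inequality.) Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. For $p\ge2$ and $d\times d$ martingale differences $Y_i$,
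$$\Big\|\sum_iY_i\Big\|_p^2\le C_{p,d}\sum_i\|Y_i\|_p^2 .$$

**(C)** Moments of free standard semicircular elements count non-crossing pairings [15, Lecture 8]. Equivalently,
$$\tau(s_\alpha s_{\alpha_1}\cdots s_{\alpha_k})=\sum_{j:\,\alpha_j=\alpha}\tau(s_{\alpha_1}\cdots s_{\alpha_{j-1}})\,\tau(s_{\alpha_{j+1}}\cdots s_{\alpha_k}).$$

## 2. Preliminaries

### Reduction to bounded couplings

Let $W$ be the symmetric matrix with $d\times d$ blocks $W_{ij}=\beta N^{-1/2}(g_{ij}+g_{ji}^{\mathsf T})$, for $i,j\le N$. Then $\beta H_N(\sigma)=\frac12\langle\sigma,W\sigma\rangle$. Since $|\sigma|^2=dN$, replacing $W$ by $W'$ changes $F_N$ by at most $\frac d2\|W-W'\|$. By the triangle inequality and (A),
$$\|W\|\le\frac{2\beta}{\sqrt N}\sum_{a,b}\big\|(g^{ab}_{ij})_{i,j\le N}\big\|,\qquad \limsup_N\|W\|\le4\beta d^2\|g_{11}\|_2\quad\text{a.s.}\tag{1}$$

Viewed in $\mathbb R^{d^2}$, each $g_{ij}$ lies almost surely in the range $V$ of $\Delta$. Let $h_{ij}\in V$ be $g_{ij}1_{\{|g_{ij}|\le K\}}$ minus its mean. Its covariance $\Delta_K$ tends to $\Delta$ as $K\to\infty$, so it is invertible on $V$ for large $K$. The couplings
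$$g^K_{ij}=\Delta^{1/2}\Delta_K^{-1/2}h_{ij}$$
are i.i.d., bounded and centered. They have covariance exactly $\Delta$, so they give the same $\Lambda$ and $\phi$. Also $\|g_{11}-g^K_{11}\|_2\to0$. By (1), applied to the couplings $g-g^K$, it suffices to prove the almost sure limit for bounded couplings.

For bounded couplings, deleting the diagonal blocks changes $W$ by $O(N^{-1/2})$ in norm. Until the last step of the paper we may therefore assume that $W_{ii}=0$. The blocks $(W_{ij})_{i<j}$ are independent and centered, and for $i\ne j$,
$$|W_{ij}|\le \frac C{\sqrt N},\qquad \mathbb E\,W_{ij}QW_{ji}=\frac{\eta(Q)}N,\qquad\text{where }\ \eta(Q)=\beta^2\sum_r\big(A_rQA_r^{\mathsf T}+A_r^{\mathsf T}QA_r\big).\tag{2}$$
Constants $C$ never depend on $N$.

For a square matrix $G$ made of $d\times d$ blocks, define
$$T(G)=\frac1N\sum_iG_{ii}.$$
The factor is $1/N$ whatever the number of blocks. The maps $T$, $T_\infty$ and $\eta$ preserve the order $\preceq$.

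### The Dyson equation

The next lemma is well known (see for example [12]).

**Lemma 1.** *Let $D$ be real symmetric with $D-X\succ0$. Then $Q=T_\infty((D-X)^{-1})$ is real and positive definite, and $D=Q^{-1}+\eta(Q)$.*

*Proof.* Write $X=\sum_\alpha V_\alpha\otimes s_\alpha$, so that $\sum_\alpha V_\alpha YV_\alpha=T_\infty(XYX)=\eta(Y)$ for $Y\in M_d(\mathbb C)$. By (C), the moments $m_k=T_\infty((X-D)^k)$ satisfy
$$m_{k+1}+Dm_k=T_\infty\big(X(X-D)^k\big)=\sum_{j+l=k-1}\eta(m_j)\,m_l .$$
In particular they are real. Let $Q(t)=T_\infty((t+D-X)^{-1})$, which equals $\sum_km_kt^{-k-1}$ for large $t$. For such $t$, it is real and satisfies $(t+D)Q(t)=1+\eta(Q(t))Q(t)$. Both properties extend to $t=0$, since $Q(t)$ is analytic on a neighborhood of $[0,\infty)$. Finally, $Q\succeq\|D-X\|^{-1}$. ∎

### Adding one block column

We use Schur's formula in the following form. Let $G\succ0$, let $D$ be a symmetric $d\times d$ matrix, and put
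$$B=\begin{pmatrix}G^{-1}&-w\\-w^{\mathsf T}&D\end{pmatrix},\qquad S=D-w^{\mathsf T}Gw .$$
Then $B\succ0$ if and only if $S\succ0$. In that case the two diagonal blocks of $B^{-1}$ are $G+GwS^{-1}w^{\mathsf T}G$ and $S^{-1}$, so
$$T(B^{-1})=T(G)+T(GwS^{-1}w^{\mathsf T}G)+\frac1NS^{-1}.\tag{3}$$

**Lemma 2.** *Fix a real symmetric $d\times d$ matrix $Z$. Let $w=(W_{jn})_{j\in J}$ be part of a block column of $W$, with $n\notin J$. Let $G$ be a deterministic real symmetric block matrix indexed by $J$. Then*
$$e=w^{\mathsf T}Gw-\eta(T(G)),\qquad \xi=T(GwZw^{\mathsf T}G)-\frac1NT(G\eta(Z)G)$$
*are centered, and*
$$\|e\|_6\le C|G|/N,\qquad \|\xi\|_6\le C|G|^2/N^2,$$
*with $C$ independent of $G$, $J$ and $n$.*

*Proof.* The blocks $w_j=W_{jn}$ are independent and centered, so $e$ and $\xi$ are centered by (2). Put $b_i^2=\sum_j|G_{ij}|^2$, so that $\sum_ib_i^2=|G|^2$. By (B), for every $J'\subset J$,
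$$\Big\|\sum_{j\in J'}G_{ij}w_j\Big\|_{12}\le Cb_i/\sqrt N .$$
This gives the bound on $\xi$, because $T(GwZw^{\mathsf T}G)=N^{-1}\sum_i(Gw)_iZ(Gw)_i^{\mathsf T}$.

Next, $e$ is the sum over $i\in J$ of the martingale differences
$$w_i^{\mathsf T}G_{ii}w_i-\mathbb E\,w_i^{\mathsf T}G_{ii}w_i+R_i+R_i^{\mathsf T},\qquad R_i=w_i^{\mathsf T}\sum_{j<i}G_{ij}w_j .$$
The $i$th has $L^6$ norm at most $Cb_i/N$. Apply (B) once more. ∎

## 3. The spectrum of $W$

**Proposition 3.** *For every real $d\times d$ matrix $Z\succ0$, almost surely,*
$$\limsup_{N}\lambda_{\max}\big(W-Z^{-1}-\eta(Z)\big)\le0 .$$

We keep a barrier near $Z^{-1}+\frac nN\eta(Z)$ above the matrix of the first $n$ sites. Whenever the resolvent is too large for Lemma 2 to be useful, we raise the barrier further. At such times a small raise greatly reduces the trace of the resolvent, so the total extra raise is small.

*Proof.* **The barrier.** Fix $0<\varepsilon<1$. Let $W^{[n]}=(W_{ij})_{i,j\le n}$, and let $w_n=(W_{jn})_{j<n}$ be the column added at step $n$. Start from $u_0=\varepsilon(1+\|\eta(1)\|)$, and for $n\le N$ put
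$$D_n=Z^{-1}+\frac nN\eta(Z)+u_n,\qquad B_n=D_n-W^{[n]},\qquad G_n=(D_n-W^{[n-1]})^{-1}.$$
For $n\ge1$, the shift $u_n$ is the least number $\ge u_{n-1}$ such that
$$D_n-W^{[n-1]}\succ0\quad\text{and}\quad|G_n|^2\le N/\varepsilon .$$
The matrices $B_0,G_1,w_1$ are empty, terms containing them are zero, and $u_1=u_0$.

For $n\ge2$, the first condition holds on an open half-line of shifts, along which $|G_n|$ decreases continuously from $\infty$ to $0$. So $u_n$ is well defined, and with $\delta_n=u_n-u_{n-1}$,
$$\operatorname{Tr}T(G_n^2)=|G_n|^2/N=1/\varepsilon\qquad\text{whenever }\delta_n>0.\tag{4}$$

**The errors.** The matrix $G_n$ is a function of $W^{[n-1]}$, which is independent of $w_n$. Let $e_n,\xi_n$ be the quantities of Lemma 2 for the pair $(G_n,w_n)$. Applying that lemma conditionally on $W^{[n-1]}$ shows that $\|e_n\|_6\le C_\varepsilon N^{-1/2}$, and that the $\xi_n$ are martingale differences with $\|\xi_n\|_6\le C_\varepsilon N^{-1}$. By (B), $\|\xi_1+\dots+\xi_n\|_6\le C_\varepsilon N^{-1/2}$. By Markov's inequality and a union bound, the event
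$$|e_n|\le\varepsilon\quad\text{and}\quad|\xi_1+\dots+\xi_n|\le\varepsilon\qquad\text{for all }n\le N\tag{5}$$
fails with probability $O(N\cdot N^{-3})$. By Borel–Cantelli, almost surely it holds for all large $N$. Assume (5) from now on.

**The induction.** We claim that for $0\le n\le N$,
$$B_n\succ0\quad\text{and}\quad T(B_n^{-1})\preceq\frac nNZ+\sum_{k=1}^n\big(\xi_k-\delta_kT(G_k^2)\big).\tag{6}$$
This is trivial for $n=0$. Assume it for $n-1$. Put $P=D_n-D_{n-1}=\eta(Z)/N+\delta_n\succeq0$, so that $G_n=(B_{n-1}+P)^{-1}$. The resolvent identity, used twice, gives
$$B_{n-1}^{-1}=G_n+G_nPG_n+G_nPB_{n-1}^{-1}PG_n\succeq G_n+G_nPG_n.\tag{7}$$
In particular $T(G_n)\preceq T(B_{n-1}^{-1})\preceq\frac nNZ+\varepsilon$. Hence the Schur complement in $B_n$ satisfies
$$S=D_n-\eta(T(G_n))-e_n\succeq Z^{-1}+u_n-\varepsilon\eta(1)-\varepsilon\succeq Z^{-1}.$$
Thus $B_n\succ0$ and $S^{-1}\preceq Z$. By (3), the definition of $\xi_n$, and (7),
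$$\begin{aligned}T(B_n^{-1})&\preceq T(G_n)+\tfrac1NT(G_n\eta(Z)G_n)+\xi_n+\tfrac1NZ\\&=T(G_n+G_nPG_n)-\delta_nT(G_n^2)+\xi_n+\tfrac1NZ\\&\preceq T(B_{n-1}^{-1})-\delta_nT(G_n^2)+\xi_n+\tfrac1NZ .\end{aligned}$$
This proves (6).

**Conclusion.** Take the trace in (6) at $n=N$. By (4) and (5),
$$0\le\operatorname{Tr}Z+d\varepsilon-(u_N-u_0)/\varepsilon .$$
Since $B_N\succ0$, we get
$$\lambda_{\max}\big(W-Z^{-1}-\eta(Z)\big)<u_N\le\varepsilon\big(1+\|\eta(1)\|+\operatorname{Tr}Z+d\big).$$
Let $\varepsilon\to0$ along a sequence. ∎

The other input is Wigner's law for block matrices. We include the standard resolvent proof, which goes back to Pastur [16].

**Lemma 4.** *For every real symmetric $d\times d$ matrix $D$, almost surely,*
$$T(f(D-W))\to T_\infty(f(D-X))\qquad\text{for all continuous }f:\mathbb R\to\mathbb R.$$

*Proof.* By (1), we can fix a constant $\kappa\ge\|X\|$ such that almost surely $\|W\|\le\kappa$ for large $N$. Let $\|\eta\|$ be the norm of $\eta$ with respect to the operator norm.

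Suppose first that $D\succeq1+\kappa+2\|\eta\|$. For large $N$, both $Q_N=T((D-W)^{-1})$ and $Q=T_\infty((D-X)^{-1})$ have norm at most $1$. We show that $Q_N\to Q$.

Let $W^{(n)}$ be $W$ without its $n$th block row and column, and now let $w_n=(W_{jn})_{j\ne n}$. Put $G_n=(D-W^{(n)})^{-1}$ if $\|W^{(n)}\|\le\kappa$, and $G_n=0$ otherwise. Then $G_n$ is independent of $w_n$, with $\|G_n\|\le1$ and $|G_n|^2\le dN$. As for (5), Lemma 2 gives
$$\max_{n\le N}\big|w_n^{\mathsf T}G_nw_n-\eta(T(G_n))\big|\to0\quad\text{a.s.}$$
When $\|W\|\le\kappa$, the $n$th diagonal block of $(D-W)^{-1}$ is $S_n^{-1}$, where $S_n=D-w_n^{\mathsf T}G_nw_n$. Since $\|S_n^{-1}\|\le1$ and $|G_nw_n|\le C$, formula (3) gives $T(G_n)=Q_N+O(1/N)$. Therefore $S_n=D-\eta(Q_N)+o(1)$, uniformly in $n$.

Multiplying on the right by $S_n^{-1}$ and averaging over $n$ gives $(D-\eta(Q_N))Q_N=1+o(1)$. Subtracting the identity $(D-\eta(Q))Q=1$ of Lemma 1, we find
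$$D(Q_N-Q)=\eta(Q_N-Q)Q_N+\eta(Q)(Q_N-Q)+o(1).$$
Hence $(1+2\|\eta\|)\|Q_N-Q\|\le2\|\eta\|\,\|Q_N-Q\|+o(1)$, and $Q_N\to Q$.

For general $D$, apply this to $D+t$ for all large integers $t$. This proves the claim for $f(y)=1/(y+t)$. The spectra eventually lie in a fixed compact interval $I$, and the $f\in C(I)$ for which the claim holds form a closed subspace. On $I$ we have
$$y^k=\lim_{t\to\infty}\frac{t\,y^k}{y+t}\ \text{ uniformly},\qquad\frac{y^{k+1}}{y+t}=y^k-\frac{t\,y^k}{y+t}.$$
By induction on $k$, the subspace contains all polynomials. So it is all of $C(I)$. ∎

## 4. Proof of the theorem

For $x=(x^1,\dots,x^d)\in(\mathbb R^N)^d$, let $\hat x$ have components $\hat x^a=\sqrt N\,x^a/|x^a|$, and put $\rho=|x-\hat x|$. For every symmetric matrix $Y$,
$$\rho^2\le\frac1N\sum_a\big(|x^a|^2-N\big)^2,\qquad\big|\langle x,Yx\rangle-\langle\hat x,Y\hat x\rangle\big|\le\|Y\|\,\rho\,(\rho+2\sqrt{dN}).\tag{8}$$
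Under the standard Gaussian measure $\gamma$ on $\mathbb R^{dN}$, the vector $\hat x$ has law $\mu_N^{\otimes d}$ and is independent of $\rho$.

### Step 1. The upper bound

Fix $\lambda\in\Lambda$ and choose $\delta>0$ with $D_\lambda-2\delta-X\succ0$. By Lemma 1, $D_\lambda-2\delta=Z^{-1}+\eta(Z)$ for some real $Z\succ0$. By Proposition 3, almost surely $B=D_\lambda-W\succeq\delta$ for all large $N$.

On the product of spheres,
$$\langle\hat x,W\hat x\rangle=N\sum_a(\lambda_a-1)+\langle\hat x,(1-B)\hat x\rangle .$$
By (8), $\int\rho^2\,d\gamma\le2d$, so $\gamma(\rho^2\le4d)\ge\frac12$. Using the independence of $\hat x$ and $\rho$, and then (8) with $Y=1-B$, we get
$$\tfrac12e^{NF_N}\le\int_{\{\rho^2\le4d\}}e^{\frac12\langle\hat x,W\hat x\rangle}d\gamma\le e^{\frac N2\sum_a(\lambda_a-1)+O(\sqrt N)}\int e^{\frac12\langle x,(1-B)x\rangle}d\gamma .$$
The last integral equals $(\det B)^{-1/2}$. Lemma 4 with $f(y)=\log\max(y,\delta)$ gives $N^{-1}\log\det B\to\operatorname{tr}\log(D_\lambda-X)$. Thus $\limsup F_N\le\phi(\lambda)$. Letting $\lambda$ run through a minimizing sequence,
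$$\limsup_NF_N\le\inf_\Lambda\phi\quad\text{a.s.}$$

### Step 2. A lower bound by a capped functional

For an integer $L\ge2$, define
$$\ell_L(y)=\min_{0<q\le L}(qy-1-\log q)=\begin{cases}\log y,&y\ge1/L,\\ Ly-1-\log L,&y\le1/L.\end{cases}$$
This function is concave, increasing and $C^1$ on $\mathbb R$, and it is nonincreasing in $L$. The minimum is attained at $q=\ell_L'(y)\in(0,L]$. For all $\lambda\in\mathbb R^d$, put
$$\phi_L(\lambda)=\frac12\sum_a(\lambda_a-1)-\frac12\operatorname{tr}\ell_L(D_\lambda-X).$$

Since $T_\infty(X)=0$, Jensen's inequality for the states $Y\mapsto T_\infty(Y)_{aa}$ gives
$$\phi_L(\lambda)\ge\frac12\sum_a\big(\lambda_a-1-\ell_L(\lambda_a)\big).$$
The right side tends to $\infty$ as $|\lambda|\to\infty$. So the continuous function $\phi_L$ has compact sublevel sets and attains its minimum. Fix a minimizer $\lambda$, which is deterministic.

The identity $\partial_{\lambda_a}\operatorname{tr}f(D_\lambda-X)=T_\infty(f'(D_\lambda-X))_{aa}$ holds for polynomials $f$ by cyclicity of the trace. It extends to $C^1$ functions by approximation in $C^1$ on a compact interval. At the minimizer it gives
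$$T_\infty\big(\ell_L'(D_\lambda-X)\big)_{aa}=1\qquad(1\le a\le d).\tag{9}$$

Put $B=D_\lambda-W$ and $\Gamma=\ell_L'(B)$. Then
$$0\prec\Gamma\preceq L,\qquad\ell_L(B)=B\Gamma-1-\log\Gamma .$$
With $W$ fixed, let $\mathbb E_\Gamma$ denote expectation over a centered Gaussian vector $x$ with covariance $\Gamma$. By Lemma 4 and (9), almost surely,
$$\mathbb E_\Gamma|x^a|^2=N\,T(\Gamma)_{aa}=N+o(N).$$
In particular, $\operatorname{Tr}\Gamma=dN+o(N)$ and $\operatorname{Tr}(D_\lambda\Gamma)=N\sum_a\lambda_a+o(N)$. The variance of $|x^a|^2$ is at most $2L^2N$. So (8) gives $\mathbb E_\Gamma\rho^2=o(N)$, and then
$$\mathbb E_\Gamma\langle\hat x,W\hat x\rangle=\operatorname{Tr}(W\Gamma)+o(N).$$

Now change measure from $\gamma$, apply Jensen's inequality, and substitute $W=D_\lambda-B$:
$$\begin{aligned}2NF_N&=2\log\mathbb E_\Gamma\exp\tfrac12\Big(\langle\hat x,W\hat x\rangle+\log\det\Gamma+\langle x,(\Gamma^{-1}-1)x\rangle\Big)\\&\ge\operatorname{Tr}(W\Gamma)+\operatorname{Tr}\log\Gamma+o(N)\\&=N\sum_a(\lambda_a-1)-\operatorname{Tr}\ell_L(B)+o(N).\end{aligned}$$
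By Lemma 4, the last line is $2N\phi_L(\lambda)+o(N)$. This holds for every $L$, so
$$\liminf_NF_N\ge\phi_*:=\sup_{L\ge2}\ \min_{\mathbb R^d}\phi_L\quad\text{a.s.}$$

### Step 3. Removing the cap

It remains to show that $\inf_\Lambda\phi\le\phi_*$. By Steps 1 and 2, $\phi_*$ is finite. The sets $\{\phi_L\le\phi_*\}$ are nonempty, compact and decreasing in $L$, so some $\lambda$ belongs to all of them.

Write $Y=D_\lambda-X$ as the difference $Y_+-Y_-$ of its positive and negative parts. The choices $q=1$ and $q=L$ show that $\ell_L(y)\le y_+-Ly_-$. Hence, for every $L$,
$$2\phi_*\ge\sum_a(\lambda_a-1)-\operatorname{tr}Y_++L\operatorname{tr}Y_- .$$
This forces $\operatorname{tr}Y_-=0$, and so $Y\succeq0$ by faithfulness.

Consequently $\lambda^L=\lambda+L^{-1}(1,\dots,1)$ lies in $\Lambda$. For $y\ge0$ we have $\log(y+1/L)=\ell_L(y+1/L)\ge\ell_L(y)$. Therefore
$$\inf_\Lambda\phi\le\phi(\lambda^L)\le\phi_L(\lambda)+\frac d{2L}\le\phi_*+\frac d{2L}.$$
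Letting $L\to\infty$ proves the almost sure limit.

### Step 4. Convergence in $L^p$

Return to the original couplings, and suppose they are Gaussian. We have $|F_N|\le\frac d2\|W\|$. Each matrix $(g^{ab}_{ij})_{i,j\le N}$ in (1) is a fixed multiple of a matrix $Y$ with i.i.d. standard Gaussian entries.

Take a $\frac14$-net of the unit sphere with at most $9^N$ points. Then $\|Y\|\le2\max|\langle v,Yv'\rangle|$ over pairs $v,v'$ in the net, so
$$\mathbb P\big(\|Y\|>t\sqrt N\big)\le2\cdot81^Ne^{-Nt^2/8}.$$
Thus $\sup_N\mathbb E|F_N|^p<\infty$ for every finite $p$. By uniform integrability, almost sure convergence implies convergence in every $L^p$ with $1\le p<\infty$. ∎
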